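\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Bmin}{B_{\min}}
\DeclareMathOperator{\dv}{div}

\title{Stratified Periodic Water Waves from\\ Schauder's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Walsh's theorem that a stratified fluid with a free surface carries a global continuum of periodic traveling gravity waves. The proof rests on the convexity of the height equation and one application of Schauder's fixed point theorem. It uses neither local bifurcation nor degree theory. It also removes one alternative from the theorem: along the continuum, the horizontal velocity can be unbounded only if stagnation is approached.
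\end{abstract}

\section{Introduction}

Salt and heat make the density of sea water vary with depth, and a wave passing over the surface displaces all of the layers beneath it. Walsh \cite{W} proved that such a fluid supports a global family of periodic traveling waves, each falling monotonically from crest to trough. Our purpose is to derive this theorem from linear elliptic theory and a fixed point argument.

We begin with the equations, written in a frame that moves with the wave speed $c>0$. The fluid fills
\[ D_\eta:=\{(x,y): -d<y<\eta(x)\}, \]
where $\eta$ has mean zero and the depth $d$ is unknown. The velocity $(u,v)$, density $\varrho>0$ and pressure $P$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
&u_x+v_y=0, && \varrho\big((u-c)u_x+vu_y\big)=-P_x,\\
&(u-c)\varrho_x+v\varrho_y=0,\quad && \varrho\big((u-c)v_x+vv_y\big)=-P_y-g\varrho
\end{aligned}\right.
\end{equation}
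in $D_\eta$, with $g>0$, together with
\begin{equation}\label{bc}
v=(u-c)\eta',\quad P=P_{\rm atm}\quad\text{on } y=\eta(x),\qquad\quad v=0\quad\text{on } y=-d.
\end{equation}
All unknowns have period $L$ in $x$, and we require $u<c$. A flow is \emph{laminar} if it is independent of $x$.

The pseudo-stream function $\psi$ is given by
\begin{equation}\label{psi}
\psi_x=-\sqrt{\varrho}\,v,\qquad \psi_y=\sqrt{\varrho}\,(u-c),\qquad \psi=0\ \text{ on } y=\eta(x).
\end{equation}
On the bed $\psi=-p_0$, where $p_0<0$ is the relative pseudo-mass flux. The density and the energy $E:=P+\frac12|\nabla\psi|^2+g\varrho y$ are constant on streamlines. The \emph{streamline density function} $\rho$ and the \emph{Bernoulli function} $\beta$ are defined by
\[ \varrho=\rho(-\psi),\qquad \frac{dE}{d\psi}=-\beta(\psi). \]
We put $B(p):=\int_0^p\beta(-s)\,ds$ and $\Bmin:=\min_{[p_0,0]}B\le0$. Finally, $\lambda$ denotes the mean value in $x$ of $|\nabla\psi|^2$ on the free surface.

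\begin{theorem}\label{main}
Let $c>0$, $L>0$, $p_0<0$ and $\alpha\in(0,1)$. Let $\beta\in C^{1+\alpha}([0,|p_0|])$, and let $\rho\in C^{1+\alpha}([p_0,0])$ be positive and nonincreasing. Suppose that condition \emph{(L-B)} of Definition~\ref{LB} holds at $\lambda_1$. Then there is a connected set $\mathcal C$ of $L$-periodic solutions $(u,v,\varrho,\eta)$ of \eqref{euler}--\eqref{bc} with these data and with $u<c$, such that the following hold.
\begin{enumerate}
\item[(i)] $\mathcal C$ contains a laminar flow with $\lambda>\lambda_1$. The non-laminar flows form a dense connected subset of $\mathcal C$.
\item[(ii)] Either $\max_{\overline{D_{\eta_n}}}u_n\uparrow c$ along a sequence in $\mathcal C$, or $\mathcal C$ contains a second laminar flow, with $\lambda<\lambda_1$.
\item[(iii)] For each non-laminar flow in $\mathcal C$, the functions $u,\varrho,\eta$ are even in $x$ and $v$ is odd. For $0<x<L/2$ we have $\eta'(x)<0$, and $v(x,y)>0$ when $-d<y\le\eta(x)$. In particular there is exactly one crest and one trough per period, with a crest at $x=0$.
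\item[(iv)] $\eta\in C^{3+\alpha}(\R)$ and $u,v,\varrho\in C^{1+\alpha}(\overline{D_\eta})$. If $\rho\in C^{2+\alpha}$, then $u,v,\varrho\in C^{2+\alpha}(\overline{D_\eta})$.
\end{enumerate}
Connectedness holds in the norms of \emph{(iv)}, the flows being compared in the streamline coordinates of \S\ref{sec:ref}.
\end{theorem}

Let us compare this with Theorem~1.1 of \cite{W}, which we cite in its arXiv version. That theorem allows a third possibility in (ii), namely $\min u_n\downarrow-\infty$. The last remark of \cite{W} conjectures that it is superfluous, and Theorem~\ref{uniform} below confirms this. The second sentence of (i) is included because the laminar flows by themselves would satisfy the rest of the statement.

Two details of \cite{W} need correction. First, $u,v,\varrho\in C^{2+\alpha}$ is asserted there assuming only $\rho\in C^{1+\alpha}$. But if even one solution is this regular, then $y\mapsto-\psi(0,y)$ is a $C^{3+\alpha}$ diffeomorphism onto $[p_0,0]$, and so $\rho\in C^{2+\alpha}$. Thus (iv) gives the asserted regularity in every case in which it can hold. Second, the introduction of \cite{W} has $dE/d\psi=+\beta$, while its height equation and its condition (L-B) correspond to the sign chosen above. We follow the latter.

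We turn to earlier work. Small periodic stratified waves go back to Dubreil-Jacotin \cite{DJ}. The global theory of \cite{W} extends that of Constantin and Strauss \cite{CS} for constant density. It finds a simple eigenvalue along the laminar flows, verifies the Crandall--Rabinowitz hypotheses, and continues the local curve with the Healey--Simpson degree. Monotonicity is then propagated using Serrin's edge lemma, and compactness comes from the estimates of Lieberman and Trudinger. Later work on related problems uses analytic continuation \cite{W2,Ha,Ko} or, for constant density, the Leray--Schauder degree \cite{WW}, but still starts from a local bifurcation analysis. The closest recent paper is that of Fan, Mao and Wang \cite{FMW} on two homogeneous layers. They also take $\lambda$ as the parameter, and they show for their problem, by a different argument, that a lower bound on $c-u$ gives compactness.

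None of the steps just listed from \cite{W} is needed here. The principal part of the height equation comes from a convex energy, and inverting it gives a compact map that preserves the cone of monotone waves. We add to the surface condition a pressure term that is switched on only near the laminar flow at $\lambda_1$. Condition (L-B) shows that no fixed point feels this pressure, so its only effect is to remove that laminar flow, and those near it, from the solution set. For large $\lambda$ every fixed point is laminar, and for $\lambda=0$ there are no flows. The fixed points must nevertheless connect these two values, and so they have to leave the laminar family.

Several of the ingredients are old. Cones of monotone waves were used for Nekrasov's equation by Krasovskii \cite{Kv} and by Keady and Norbury \cite{KN}. Adding a small positive term to a positive operator is a device of Krasnosel'skii \cite{Kr}. The variational form of the height equation appears in \cite{T,CSS}, and truncation of its nonlinearity in \cite{T,AT}. Lemma~\ref{excluded} uses Picone's inequality, and Lemma~\ref{fast} uses the familiar sign of $h_{qq}$ under the crest and trough. The end of \S\ref{sec:main} adapts the derivation of Browder's continuation theorem \cite{Br} from Brouwer's theorem by Solan and Solan \cite{SS}. To our knowledge, the way these are combined is new.

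In \S\ref{sec:ref} we state the height equation and the hypothesis (L-B). The compact map is constructed in \S\ref{sec:convex}, and \S\ref{sec:nodal} studies its action on monotone functions. Regularity and compactness are proved in \S\ref{sec:reg}, and Theorem~\ref{main} in \S\ref{sec:main}.

\section{Reformulation of the Problem}\label{sec:ref}

We use the coordinates $q=x$, $p=-\psi$ of Dubreil-Jacotin, with the height above the bed $h=y+d$ as the unknown. Put $k:=2\pi/L$ and
\[ R:=(\R/L\mathbb Z)\times(p_0,0),\qquad T:=\{p=0\},\qquad \Omega:=(0,L/2)\times(p_0,0), \]
and let $\partial\Omega_t:=(0,L/2)\times\{0\}$. We work with
\begin{align*}
V&:=\{\phi\in H^1(R):\phi=0\text{ on }p=p_0\},\\
X&:=\{h\in C^1(\overline R)\cap V: h\text{ is even in }q\},\qquad \|h\|:=\max_{\overline R}|\nabla h|,\\
K&:=\{h\in X: h_q\le0\text{ in }\Omega\}.
\end{align*}
The set $K$ is a closed convex cone. Write $d(h)$ for the mean of $h$ over $T$.

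The energy density is
\[ W(\xi):=\frac{1+\xi_1^2}{2\xi_2},\qquad \xi_2>0. \]
We denote its partial derivatives by subscripts:
\[ W_1=\frac{\xi_1}{\xi_2},\qquad W_2=-\frac{1+\xi_1^2}{2\xi_2^2},\qquad
D^2W=\frac1{\xi_2^3}\begin{pmatrix}\xi_2^2&-\xi_1\xi_2\\-\xi_1\xi_2&1+\xi_1^2\end{pmatrix}. \]
The Hessian is positive definite. Gravity enters through the operator
\[ (If)(q,p):=g\rho(0)f(q,0)-g\int_p^0\rho'(s)f(q,s)\,ds . \]
Since $\rho'\le0$, it preserves order on each vertical line, and $I1=g\rho(p)\le g\rho(p_0)$. For $\lambda,t\in\R$ and $h\in X$, set
\[ F=F(\lambda,h,t):=I\big(h-d(h)\big)-B(p)-\frac\lambda2+t\cos kq\ \in C^1(\overline R). \]
The \emph{forced height equation} asks for $h\in X$ with $h_p>0$ on $\overline R$ and
\begin{equation}\label{height}
\int_R DW(\nabla h)\cdot\nabla\phi=\int_R F(\lambda,h,t)\,\phi_p\qquad\text{for all }\phi\in V.
\end{equation}
This is the weak form of
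\begin{equation}\label{strong}
\left\{\begin{aligned}
\dv DW(\nabla h)&=F_p=g\rho'(p)\big(h-d(h)\big)-\beta(-p)&&\text{in }R,\\
W_2(\nabla h)&=F=g\rho(0)\big(h-d(h)\big)-\lambda/2+t\cos kq&&\text{on }T.
\end{aligned}\right.
\end{equation}
The term $t\cos kq$ acts as a pressure on the surface. For $t=0$, \eqref{strong} is the height equation of \cite{W}, whose parameter is $Q=\lambda+2g\rho(0)d(h)$. Define
\[ \mathcal S:=\{(\lambda,h)\in\R\times K:\ h_p>0\text{ on }\overline R\text{ and \eqref{height} holds with }t=0\}, \]
with the topology of $\R\times X$. We shall see in \S\ref{sec:reg} that its elements are classical solutions.

\begin{lemma}[Recovery of the Flow]\label{recover}
Let $(\lambda,h)\in\mathcal S$ with $h\in C^2(\overline R)$. Put $d=d(h)$, $\eta=h(\cdot,0)-d$, and at the point $(x,y)=(q,h(q,p)-d)$ set
\begin{equation}\label{uv}
\varrho=\rho(p),\qquad u=c-\frac1{\sqrt\rho\,h_p},\qquad v=-\frac{h_q}{\sqrt\rho\,h_p}.
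\end{equation}
This is a solution of \eqref{euler}--\eqref{bc} with $u<c$ and with data $p_0,\rho,\beta$. The number $\lambda$ has the meaning given in \S1, and in particular $\lambda>0$.
\end{lemma}

\begin{proof}
The map $(q,p)\mapsto(x,y)$ is a $C^2$ diffeomorphism, since $h_p>0$. Let $\psi=-p$. From $\partial_x=\partial_q-(h_q/h_p)\partial_p$ and $\partial_y=h_p^{-1}\partial_p$ we get $\nabla\psi=(h_q,-1)/h_p$, which is \eqref{psi}, and $\Delta\psi=\dv DW(\nabla h)$. Hence \eqref{strong} reads
\begin{equation}\label{yih}
\Delta\psi=gy\rho'(-\psi)-\beta(\psi)\ \text{ in }D_\eta,\qquad |\nabla\psi|^2=\lambda-2g\rho(0)\eta\ \text{ on }y=\eta(x).
\end{equation}
Averaging the second equation identifies $\lambda$. The two equations on the left of \eqref{euler} and the conditions on $v$ in \eqref{bc} hold because $\varrho$ is a function of $\psi$ and $\psi$ is constant on each boundary. Define
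\[ P:=P_{\rm atm}+\lambda/2+B(-\psi)-\tfrac12|\nabla\psi|^2-g\varrho y . \]
Then $dE/d\psi=-\beta$. By \eqref{yih}, $P=P_{\rm atm}$ on the surface and
\[ \nabla P=(\Delta\psi)\nabla\psi-(D^2\psi)\nabla\psi-(0,g\varrho). \]
As $\sqrt\varrho$ is constant on streamlines, this is the pair of momentum equations.
\end{proof}

\begin{lemma}[Laminar Flow]\label{laminar}
For each $\lambda$ there is at most one $H_\lambda=H_\lambda(p)$ with $(\lambda,H_\lambda)\in\mathcal S$. For $\lambda>-2\Bmin$ it exists, depends continuously on $\lambda$ in $X$, and satisfies $\|H_\lambda\|\le(\lambda+2\Bmin)^{-1/2}$.
\end{lemma}

\begin{proof}
For $h=H(p)$, equation \eqref{height} says $W_2(0,H_p)=F$. With $Y=H-H(0)$ and $Z=H_p^{-2}$, this is $Z=\lambda+2B-2IY$, or
\[ Y'=Z^{-1/2},\qquad Z'=2\beta(-p)-2g\rho'(p)Y,\qquad Y(0)=0,\quad Z(0)=\lambda. \]
This initial value problem has at most one solution with $Z>0$. As $p$ decreases from $0$ we have $Y\le0$, and hence $Z\ge\lambda+2\Bmin$. If this bound is positive, $Y'$ and $Z'$ stay bounded. The solution then extends to $p_0$ and depends continuously on $\lambda$, and $H_\lambda=Y-Y(p_0)$.
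\end{proof}

\begin{definition}\label{LB}
Condition (L-B) holds at $\lambda_1>-2\Bmin$ if, with $H:=H_{\lambda_1}$, there is $\varphi\in H^1(p_0,0)$ such that $\varphi(p_0)=0$ and
\begin{equation}\label{LBineq}
\int_{p_0}^0\Big(H_p^{-3}\varphi_p^2+\big(k^2H_p^{-1}+g\rho'\big)\varphi^2\Big)\,dp<g\rho(0)\varphi(0)^2 .
\end{equation}
\end{definition}

In \cite{W} the period is scaled to $2\pi$, so that $k=1$. The hypothesis there is that, for some $\varphi$ and some $\lambda_1\ge-2\Bmin+\epsilon_0$,
\[ \frac{\int_{p_0}^0H_p^{-3}\varphi_p^2\,dp-g\rho(0)\varphi(0)^2}{\int_{p_0}^0(H_p^{-1}+g\rho')\varphi^2\,dp}<-1, \]
where $\epsilon_0$ is an explicit positive constant with $\epsilon_0\ge(2g\|\rho'\|_\infty)^2$. Since $H_p^{-1}\ge\sqrt{\epsilon_0}$, the denominator is positive. That hypothesis therefore implies ours. From now on $\lambda_1$, $H$ and $\varphi$ are fixed.

\section{The Convex Problem}\label{sec:convex}

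In this section we invert the principal part of \eqref{height}. We first record the linear theory that we use. Let $a$ be a measurable symmetric matrix field on $R$ with $\kappa\le a\le\kappa^{-1}$ for some $\kappa>0$. Let $G$ be a bounded vector field, and let $w\in V$ satisfy $\int_Ra\nabla w\cdot\nabla\phi=\int_RG\cdot\nabla\phi$ for all $\phi\in V$.
\begin{enumerate}
\item[(E1)] There are $r>2$ and $C$, depending only on $\kappa$ and $R$, with $\|w\|_{W^{1,r}}\le C\|G\|_\infty$. This is Meyers' interior estimate \cite{Me}, applied after reflecting $w$ oddly across $p=p_0$ and evenly across $p=0$.
\item[(E2)] If $a,G\in C^{j+\gamma}(\overline R)$, where $j\in\{0,1\}$ and $0<\gamma<1$, then $w\in C^{j+1+\gamma}(\overline R)$. Moreover $\|w\|_{C^{j+1+\gamma}}\le C\|G\|_{C^{j+\gamma}}$, with $C$ depending on $a$ only through $\kappa$ and a bound for $\|a\|_{C^{j+\gamma}}$. This is the Schauder estimate \cite[Chapter 3]{Tr}. Applied to differences, it shows that $w$ depends continuously on $(a,G)$ in these norms.
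\item[(E3)] On a connected open set, a continuous nonnegative $H^1$ weak supersolution of a uniformly elliptic equation $-\dv(a\nabla w)=0$ is either positive or identically zero \cite[Theorem 8.19]{GT}.
\end{enumerate}

Call $\Wt\in C^\infty(\R^2)$ \emph{admissible} if it is even in $\xi_1$ and $\kappa\le D^2\Wt\le\kappa^{-1}$ for some $\kappa>0$. Then $\Wt_1(\xi)$ has the sign of $\xi_1$, and $\Wt_2$ is strictly increasing in $\xi_2$.

\begin{lemma}[Truncation]\label{trunc}
For each compact $\Xi\subset\{\xi_2>0\}$ there is an admissible $\Wt$ that equals $W$ near $\Xi$.
\end{lemma}

\begin{proof}
Choose $\xi^0$ on the $\xi_2$-axis and $r_1<r_2$ so that $|\xi-\xi^0|<r_1$ on $\Xi$ and the disc $\mathcal D:=\{|\xi-\xi^0|\le r_2\}$ lies in $\{\xi_2>0\}$. Let $\chi\in C_c^\infty(\{\xi_2>0\})$ be even in $\xi_1$ and equal to $1$ near $\mathcal D$. Let $\vartheta$ be a smooth convex function that vanishes on $[0,r_1^2]$, is strictly increasing afterwards, and is eventually affine. Put $\Wt:=\chi W+n\vartheta(|\xi-\xi^0|^2)$. Its Hessian is bounded. It is at least $D^2W$ on $\mathcal D$, and at least $2n\vartheta'(r_2^2)-\sup|D^2(\chi W)|$ elsewhere. Take $n$ large.
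\end{proof}

\begin{lemma}[Solution Operator]\label{solop}
Let $\Wt$ be admissible. For $(\lambda,h,t)\in\R\times X\times\R$ there is a unique $z=S(\lambda,h,t)\in V$ such that
\begin{equation}\label{aux}
\int_RD\Wt(\nabla z)\cdot\nabla\phi=\int_RF(\lambda,h,t)\,\phi_p\qquad\text{for all }\phi\in V.
\end{equation}
The map $S$ is continuous into $X$. For some $r>2$ it sends bounded sets to bounded subsets of $W^{2,r}(R)$, and hence to relatively compact subsets of $X$. With $a:=D^2\Wt(\nabla z)$, the function $w:=-z_q$ lies in $V$ and satisfies, for all $\phi\in V$,
\begin{equation}\label{weq}
\int_Ra\nabla w\cdot\nabla\phi=-\int_RF_q\phi_p=\int_Rg\rho'h_q\phi+\int_T\big(tk\sin kq-g\rho(0)h_q\big)\phi .
\end{equation}
\end{lemma}

\begin{proof}
A solution is obtained by minimizing the convex, coercive functional $\int_R(\Wt(\nabla z)-Fz_p)$ over $V$. If $z,\hat z$ are solutions for right-hand sides $F,\hat F$, then testing with $z-\hat z$ gives
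\begin{equation}\label{lip}
\kappa\|\nabla(z-\hat z)\|_{L^2}\le\|F-\hat F\|_{L^2}.
\end{equation}
So $z$ is unique, hence even in $q$, and it is a Lipschitz function of $F\in L^2$ with values in $V$. Taking for $\hat z$ the horizontal translates of $z$, we see from \eqref{lip} that $z_q\in V$. We may therefore differentiate \eqref{aux} in $q$. This gives the first equality in \eqref{weq}, and the second is an integration by parts.

By (E1), $\|w\|_{W^{1,r}}\le C\|F_q\|_\infty$. The function $\sigma:=\Wt_2(\nabla z)$ satisfies
\[ \sigma_q=-(a\nabla w)_2,\qquad \sigma_p=F_p+(a\nabla w)_1, \]
by the chain rule and \eqref{aux} respectively, so it too is bounded in $W^{1,r}$. Since $\Wt_{22}\ge\kappa$ and $D^2\Wt$ is bounded, $z_p$ is a Lipschitz function of $(w,\sigma)$. This proves the bound in $W^{2,r}$. That space embeds compactly in $C^1(\overline R)$, so continuity into $V$ implies continuity into $X$.
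\end{proof}

If $\Wt=W$ near the compact set $\nabla h(\overline R)\subset\{\xi_2>0\}$, then \eqref{height} is the same as $h=S(\lambda,h,t)$. By Lemma~\ref{trunc}, every solution of \eqref{height} has this form for some $\Wt$.

\section{Nodal Pattern}\label{sec:nodal}

We now prove three facts about monotone functions. The first says that $S$ preserves them. Let $V_+$ be the set of nonnegative $\phi\in V$ that vanish outside $\overline\Omega$.

\begin{lemma}[Monotonicity]\label{mono}
Let $h\in K$, $t\ge0$ and $z=S(\lambda,h,t)$. Then either $z_q<0$ on $\Omega\cup\partial\Omega_t$, or else $z_q\equiv0$ and $t=0$. In both cases $z\in K$.
\end{lemma}

\begin{proof}
For $\phi\in V_+$, each of the three terms on the right of \eqref{weq} is nonnegative. The continuous function $w=-z_q$ is odd and periodic, so it vanishes at $q=0$ and $q=L/2$. We may thus take $\phi=\max(-w,0)$ in $\Omega$, which gives $w\ge0$ there.

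Functions in $V_+$ need not vanish on $\partial\Omega_t$. Hence the even extension of $w$ across $\partial\Omega_t$ is a weak supersolution, with the reflected coefficients, in the doubled rectangle. By (E3), either $w>0$ on $\Omega\cup\partial\Omega_t$ or $w\equiv0$. In the latter case all three terms vanish for every $\phi\in V_+$, and so $t=0$.
\end{proof}

The next lemma is the only place where \eqref{LBineq} is used.

\begin{lemma}[Excluded Neighborhood]\label{excluded}
There is $\epsilon\in(0,\min H_p)$ with the following property. If $h\in K$ solves \eqref{height} for some $\lambda\in\R$ and $t\ge0$, and $\|h-H\|\le\epsilon$, then $h_q\equiv0$ and $t=0$.
\end{lemma}

\begin{proof}
Let $\zeta:=\varphi(p)\sin kq$ and
\[ \mathcal Q(h):=\int_\Omega\Big(D^2W(\nabla h)\nabla\zeta\cdot\nabla\zeta+g\rho'\zeta^2\Big)-g\rho(0)\int_{\partial\Omega_t}\zeta^2 . \]
As $D^2W(0,H_p)=\operatorname{diag}(H_p^{-1},H_p^{-3})$, inequality \eqref{LBineq} says that $\mathcal Q(H)<0$. By continuity we can choose $\epsilon\in(0,\min H_p)$ so that $\mathcal Q(h)<0$ whenever $\|h-H\|\le\epsilon$.

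Suppose the conclusion fails for some $h$. By Lemma~\ref{mono}, $w=-h_q>0$ on $\Omega\cup\partial\Omega_t$. For $\delta>0$ take $\phi\in V_+$ equal to $\zeta^2/(w+\delta)$ in $\Omega$. With $s=\zeta/(w+\delta)$ and $a=D^2W(\nabla h)$,
\[ a\nabla w\cdot\nabla\phi=2s\,a\nabla w\cdot\nabla\zeta-s^2a\nabla w\cdot\nabla w\le a\nabla\zeta\cdot\nabla\zeta . \]
Inserting this in \eqref{weq} and dropping the term containing $t$, we find
\[ \int_\Omega a\nabla\zeta\cdot\nabla\zeta\ \ge\ -\int_\Omega g\rho'\,\frac{w\,\zeta^2}{w+\delta}+g\rho(0)\int_{\partial\Omega_t}\frac{w\,\zeta^2}{w+\delta}. \]
Letting $\delta\to0$ gives $\mathcal Q(h)\ge0$, a contradiction.
\end{proof}

Last, we show that there are no waves when $\lambda$ is large. For $\lambda>0$ let
\[ J_\lambda:=\{0\}\times\big[(2\lambda)^{-1/2},(\lambda/2)^{-1/2}\big]. \]

\begin{lemma}[Fast Flows]\label{fast}
For each $N>0$ there is $\Lambda(N)>0$ with the following property. Let $\lambda\ge\Lambda(N)$, and let $\Wt$ be admissible and equal to $W$ near $J_\lambda$. Suppose that $h\in K$ satisfies $h=S(\lambda,\theta h,0)$, where $\theta\in(0,1]$ is a constant and $\theta|h_p|\le N$. Then $h_q\equiv0$, $\nabla h(\overline R)\subset J_\lambda$ and $\|h\|\le N$.
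\end{lemma}

\begin{proof}
Let $F=F(\lambda,\theta h,0)$. Since $\theta|h-d(h)|\le2|p_0|N$, we have $|2F+\lambda|\le C(N)$. Choose $\Lambda(N)$ so large that $\lambda\ge\Lambda(N)$ implies
\begin{equation}\label{large}
\lambda/2\le-2F\le2\lambda,\qquad (\lambda/2)^{-1/2}\le N,\qquad (\lambda/2)^{-3/2}g\rho(p_0)|p_0|<1 .
\end{equation}
By \eqref{aux}, the $W^{1,r}$ vector field $(\Wt_1(\nabla h),\Wt_2(\nabla h)-F)$ is divergence free, and its second component vanishes on $T$. Its first component has the sign of $h_q$. The divergence theorem on $(0,\delta)\times(p,0)$ gives, for $0<\delta<L/2$,
\[ \int_0^\delta\big(\Wt_2(\nabla h)-F\big)(q,p)\,dq=\int_p^0\Wt_1\big(\nabla h(\delta,s)\big)\,ds\le0 . \]
Dividing by $\delta$ and letting $\delta\to0$, we get $\Wt_2(0,h_p)\le F$ on $q=0$. The same argument on $(L/2-\delta,L/2)\times(p,0)$ gives $\Wt_2(0,h_p)\ge F$ on $q=L/2$. Now $(0,(-2F)^{-1/2})\in J_\lambda$, so $\Wt_2$ takes the value $F$ at this point. Because $\Wt_2$ increases with $\xi_2$,
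\begin{equation}\label{cresttrough}
h_p\le(-2F)^{-1/2}\ \text{ on }q=0,\qquad h_p\ge(-2F)^{-1/2}\ \text{ on }q=L/2 .
\end{equation}

Let $\omega(p):=h(0,p)-h(L/2,p)\ge0$. Then $F(0,p)-F(L/2,p)=\theta I\omega$ lies between $0$ and $g\rho(p_0)\max\omega$. Subtracting the inequalities \eqref{cresttrough} and using the mean value theorem,
\[ \omega'\le(\lambda/2)^{-3/2}g\rho(p_0)\max\omega . \]
Since $\omega(p_0)=0$, the last condition in \eqref{large} forces $\omega\equiv0$. As $h\in K$, this means $h_q\equiv0$. Then \eqref{cresttrough} gives $h_p=(-2F)^{-1/2}$, and the other claims follow from \eqref{large}.
\end{proof}

\section{Uniform Regularity}\label{sec:reg}

Let $\mathcal N$ be the closure in $\mathcal S$ of the set of non-laminar solutions. We show that an upper bound for $h_p$ controls everything else on $\mathcal N$.

\begin{theorem}[Uniform Regularity]\label{uniform}
\emph{(a)} If $(\lambda,h)\in\mathcal S$, then $h,h_q\in C^{2+\alpha}(\overline R)$. If also $\rho\in C^{2+\alpha}$, then $h\in C^{3+\alpha}(\overline R)$. Convergence in $\mathcal S$ implies convergence in these norms.

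\emph{(b)} For each $M>0$, the set $\{(\lambda,h)\in\mathcal N:\max h_p\le M\}$ is compact.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{solop}, $h\in W^{2,r}$, so $\nabla h\in C^\gamma$ for some $\gamma\in(0,\alpha]$. With $a=D^2W(\nabla h)$ and $w=-h_q$, equations \eqref{weq} and \eqref{strong} give
\begin{equation}\label{boot}
\int_Ra\nabla w\cdot\nabla\phi=\int_R(Iw)\,\phi_p,\qquad h_{pp}=\frac{F_p+a_{11}w_q+2a_{12}w_p}{a_{22}} .
\end{equation}
Here $F_p\in C^\alpha$, and $I$ is bounded on $C^{j+\gamma}$ for $j\in\{0,1\}$ and $\gamma\le\alpha$. Applying (E2) to the first equation gives $w\in C^{1+\gamma}$, and then the second gives $h\in C^{2+\gamma}$. We may now repeat this step with $\gamma=\alpha$ to get $h\in C^{2+\alpha}$. Next, (E2) with $j=1$ gives $w\in C^{2+\alpha}$. If $\rho\in C^{2+\alpha}$, then $F_p\in C^{1+\alpha}$, and \eqref{boot} gives $h\in C^{3+\alpha}$.

For a convergent sequence in $\mathcal S$ a single $\Wt$ will do. The sequence is therefore bounded in $W^{2,r}$ and converges in $C^{1+\gamma}$ for $\gamma<1-2/r$. Each step above is continuous, so it converges in the higher norms as well.

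(b) It suffices to show that, for each $M$, the non-laminar solutions with $h_p\le M$ lie in a compact subset of $\mathcal S$. Let $(\lambda,h)$ be one of them, and let $C$ denote constants that depend only on $M$ and the data. Apply Lemma~\ref{fast} with $\theta=1$, $N=M$, and $\Wt=W$ near $J_\lambda\cup\nabla h(\overline R)$. This gives $0<\lambda<\Lambda(M)$. Since $0\le h\le M|p_0|$, it follows from \eqref{yih} that $|\Delta\psi|\le C$ in $D_\eta$ and $|\nabla\psi|\le C$ on the free surface.

Modulo the period, $D_\eta$ lies in the cylinder $\Sigma:=(\R/L\mathbb Z)\times(-d,-d+M|p_0|+1)$. Let $\chi$ vanish on $\partial\Sigma$ and solve $\Delta\chi=\Delta\psi$ in $D_\eta$, $\Delta\chi=0$ in the rest of $\Sigma$. The $L^p$ estimate for the Dirichlet problem \cite[\S9.6]{GT} gives $\|\chi\|_{W^{2,3}(\Sigma)}\le C$, and hence $\|\chi\|_{C^1(\overline\Sigma)}\le C$. The function $\psi+p_0-\chi$ is harmonic in $D_\eta$ and vanishes on the bed, so it extends harmonically by odd reflection. The modulus of its gradient is subharmonic, and so is largest on the free surface. We conclude that
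\[ \frac{1+h_q^2}{h_p^2}=|\nabla\psi|^2\le C\qquad\text{everywhere.} \]

Thus $\nabla h$ takes values in $\Xi:=\{0<\xi_2\le M,\ 1+\xi_1^2\le C\xi_2^2\}$, a compact subset of $\{\xi_2>0\}$. Fix an admissible $\Wt$ equal to $W$ near $\Xi$. The set of $(\lambda,h)\in[0,\Lambda(M)]\times K$ with $\nabla h(\overline R)\subset\Xi$ and $h=S(\lambda,h,0)$ is contained in $\mathcal S$, and it is compact by Lemma~\ref{solop}.
\end{proof}

By \eqref{uv}, an upper bound on $h_p$ is equivalent to a positive lower bound on $c-u$. Part (b) therefore shows that $u$ is bounded on any subset of $\mathcal N$ that stays away from stagnation.

\section{Main Result}\label{sec:main}

We need one standard fact from point-set topology (see \cite{Al}), whose proof we include. Let $A_0,A_1$ be disjoint closed subsets of a compact Hausdorff space $Z$. Say that a closed set $Y\subset Z$ \emph{splits} if it is the union of disjoint closed sets $Y_0\supset Y\cap A_0$ and $Y_1\supset Y\cap A_1$.

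\begin{lemma}[Connectivity]\label{conn}
If $Z$ does not split, there is a connected set $\Gamma\subset Z\setminus(A_0\cup A_1)$ whose closure meets both $A_0$ and $A_1$.
\end{lemma}

\begin{proof}
If $Y$ splits, there are disjoint open sets $U_i\supset Y_i\cup A_i$, and every closed set contained in $U_0\cup U_1$ also splits. By compactness, the intersection of a chain of non-splitting closed sets therefore does not split. Zorn's lemma gives a minimal non-splitting closed set $Y$. Put $\Gamma:=Y\setminus(A_0\cup A_1)$.

Suppose $\Gamma$ is the disjoint union of nonempty relatively open sets $\Gamma'$ and $\Gamma''$. By minimality, $Y\setminus\Gamma'$ and $Y\setminus\Gamma''$ split. They cover $Y$ and meet only in $A_0\cup A_1$, so their splittings combine to split $Y$, which is false. Hence $\Gamma$ is connected. If $\overline\Gamma$ missed $A_0$, then $Y\cap A_0$ and $\overline\Gamma\cup(Y\cap A_1)$ would split $Y$. The same applies to $A_1$.
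\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{uniform}(b), $\mathcal N$ is locally compact. Let $Z:=\mathcal N\cup\{\infty\}$ be its one-point compactification, in which $\infty$ is isolated if $\mathcal N$ is compact or empty. Let $A_0$ be the set of laminar points of $\mathcal N$ with $\lambda\ge\lambda_1$. Let $A_1$ consist of $\infty$ and the laminar points of $\mathcal N$ with $\lambda\le\lambda_1$. Then $A_1$ is closed, and $A_0$ is compact by Lemma~\ref{laminar} and Theorem~\ref{uniform}(b). The two sets are disjoint, since $(\lambda_1,H)\notin\mathcal N$ by Lemma~\ref{excluded}.

We claim that $Z$ does not split. Suppose that it does. Then there is a compact, relatively open set $Z_0\subset\mathcal N$ that contains $A_0$ and is disjoint from $A_1$.

\medskip\noindent\emph{Step 1: the map.} Let $\epsilon$ be as in Lemma~\ref{excluded}. Choose $N$ larger than $\epsilon+(\lambda_1+2\Bmin)^{-1/2}$ and larger than $\|h\|$ for all $(\lambda,h)\in Z_0$. Then choose $\Lambda>\max(\lambda_1,\Lambda(N))$. The set
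\[ \mathcal E:=Z_0\cup\{(\lambda,H_\lambda):\lambda_1\le\lambda\le\Lambda\}\subset\mathcal S \]
is compact, and $\|h\|<N$ on it. Choose an admissible $\Wt$ equal to $W$ near a compact subset of $\{\xi_2>0\}$ that contains $J_\Lambda$, the values of $\nabla h$ for $(\lambda,h)\in\mathcal E$, and the values of $\nabla h$ for $\|h-H\|\le\epsilon$. Define
\[ \theta(h):=\frac N{\max(N,\|h\|)},\qquad t(h):=\max\big(0,\epsilon-\|h-H\|\big),\qquad \Phi(\lambda,h):=S\big(\lambda,\theta(h)h,t(h)\big). \]
By Lemmas~\ref{solop} and~\ref{mono}, $\Phi:[0,\Lambda]\times K\to K$ is continuous and has relatively compact range. Let $\mathcal F$ be the closed set of $(\lambda,h)\in[0,\Lambda]\times K$ with $\Phi(\lambda,h)=h$.

\medskip\noindent\emph{Step 2: $t(h)=0$ on $\mathcal F$.} Suppose $(\lambda,h)\in\mathcal F$ and $t(h)>0$. Then $\|h-H\|<\epsilon$, so $\theta(h)=1$ and $\Wt=W$ near $\nabla h(\overline R)$. Thus $h$ solves \eqref{height} with $t>0$, contrary to Lemma~\ref{excluded}. In particular $(\lambda_1,H)\notin\mathcal F$.

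\medskip\noindent\emph{Step 3: $\mathcal F\cap\mathcal E$ is open in $\mathcal F$.} Let $(\lambda_n',h_n)\in\mathcal F$ converge to $(\lambda,h)\in\mathcal F\cap\mathcal E$. For large $n$ we have $\theta(h_n)=1$, and $\Wt=W$ near $\nabla h_n(\overline R)$. By Step~2, $(\lambda_n',h_n)\in\mathcal S$. Passing to subsequences, it is enough to consider two cases.

If all $h_n$ are non-laminar, the sequence and its limit lie in $\mathcal N$. The limit then lies in $\mathcal E\cap\mathcal N=Z_0$, which is open in $\mathcal N$. If all $h_n$ are laminar, so is $h$. Laminar points of $\mathcal E$ have $\lambda\ge\lambda_1$, and equality is excluded by Step~2 and Lemma~\ref{laminar}. Hence $\lambda_1<\lambda_n'\le\Lambda$ and $h_n=H_{\lambda_n'}$ for large $n$. In both cases the sequence is eventually in $\mathcal E$.

\medskip\noindent\emph{Step 4: the endpoints.} No point of $\mathcal E$ has $\lambda=0$, because $\lambda>0$ on $\mathcal S$. On the other hand, every point $(\Lambda,h)\in\mathcal F$ lies in $\mathcal E$. Indeed, by Step~2 and Lemma~\ref{fast}, $h$ is laminar, $\nabla h(\overline R)\subset J_\Lambda$ and $\theta(h)=1$. So $(\Lambda,h)\in\mathcal S$ and $h=H_\Lambda$.

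\medskip\noindent\emph{Step 5: the contradiction.} By Step~3, the disjoint sets $\mathcal F\cap\mathcal E$ and $\mathcal F\setminus\mathcal E$ are both closed. Take a continuous function $\ell:[0,\Lambda]\times K\to[0,\Lambda]$ equal to $0$ on the first and to $\Lambda$ on the second. The continuous map
\[ (\lambda,h)\mapsto\big(\ell(\lambda,h),\Phi(\lambda,h)\big) \]
sends the closed convex set $[0,\Lambda]\times K$ into a compact subset of itself. By Schauder's theorem \cite[Corollary 11.2]{GT} it has a fixed point $(\lambda,h)$, which belongs to $\mathcal F$. If this point is in $\mathcal E$, then $\lambda=0$; if it is not, then $\lambda=\Lambda$. Both contradict Step~4, and the claim is proved.

\medskip\noindent\emph{Step 6: conclusion.} Lemma~\ref{conn} now gives a connected set $\Gamma\subset\mathcal N$ of non-laminar solutions whose closure in $Z$ meets $A_0$ and $A_1$. Let $\mathcal C$ be the set of flows that Lemma~\ref{recover} associates with the closure of $\Gamma$ in $\mathcal N$. Theorem~\ref{uniform}(a) and \eqref{uv} give (iv), and show that $\mathcal C$ is connected in the stated norms.

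The non-laminar flows of $\mathcal C$ form a set lying between $\Gamma$ and its closure, and that closure meets $A_0$. This proves (i). If the closure contains $\infty$, then $\max h_p$ is unbounded on $\Gamma$ by Theorem~\ref{uniform}(b), and \eqref{uv} yields a sequence with $\max u_n\uparrow c$. Otherwise it contains a laminar point of $A_1$. This proves (ii). Finally, each non-laminar $h$ is even in $q$ and, by Lemma~\ref{mono}, satisfies $h_q<0$ on $\Omega\cup\partial\Omega_t$. Since $\eta'=h_q(\cdot,0)$, (iii) follows from \eqref{uv}.
\end{proof}

\noindent\emph{Remark.} If $\rho$ is constant, then $(H_\lambda)_p^{-2}=\lambda+2B$, so every laminar flow with $\lambda<\lambda_1$ also satisfies \eqref{LBineq}. The proof of Lemma~\ref{excluded} then shows that none of these flows lies in $\mathcal N$. The first alternative in (ii) must therefore occur, as in \cite{CS}. For variable density we, like \cite{W}, leave open whether the second can be excluded.

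\end{document}
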